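\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\NACOND}{\mathsf{NACOND}}
\newcommand{\COND}{\mathsf{COND}}

\title{Optimal Equivalence and Identity Testing\\ with Non-Adaptive Conditional Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, how many non-adaptive conditional samples are needed to test uniformity, identity, and equivalence on a domain of size $n$. Equivalence testing at distance $\eps$ has complexity $\Theta(\log n/\eps^2)$, and we also find its optimal dependence on the failure probability. Uniformity and identity testing have complexity $\Theta(\log n/\eps+1/\eps^2)$, so they are strictly easier than equivalence testing.
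\end{abstract}

\section{Introduction}

In \emph{equivalence testing}, we have access to two unknown distributions $p$ and $q$ over $[n]$, and must tell $p=q$ from $\TV(p,q)\ge\eps$. \emph{Identity testing} is the case where $q$ is known, and \emph{uniformity testing} is the case where $q$ is uniform. With ordinary samples, each problem has complexity polynomial in $n$~\cite{BFRSW,Pan,CDVV}, and the optimal dependence on the failure probability is known as well~\cite{DGKPP}.

The conditional sampling model ($\COND$) of Chakraborty, Fischer, Goldhirsh, and Matsliah~\cite{CFGM} and Canonne, Ron, and Servedio~\cite{CRS} lets a tester name a set and receive a sample conditioned on it. This makes testing far cheaper. Falahatgar, Jafarpour, Orlitsky, Pichapati, and Suresh (FJOPS)~\cite{FJOPS} test identity with $O(\eps^{-2}\log^3(1/\eps))$ queries. For constant $\eps$, equivalence takes $\tilde\Theta(\log\log n)$ queries~\cite{FJOPS,CCK}.

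We study the non-adaptive version ($\NACOND$), where every set is named before any answer arrives. Acharya, Canonne, and Kamath~\cite{ACK} proved an $\Omega(\log n)$ lower bound for uniformity. Kamath and Tzamos~\cite{KT} tested uniformity with $O(\log n\log\log n/\eps^2)$ queries, and gave the first polylogarithmic equivalence tester. Most recently, Kamath~\cite{Kam} showed that equivalence testing needs $\Omega(\log n/\eps^2)$ queries and can be done with
\[
O\Big(\eps^{-2}\log\tfrac n\eps\,\log\tfrac1\eps\,\big(\log\log\tfrac n\eps+\log\tfrac1\eps\big)^2\Big)
\]
queries. This left all three problems open up to lower-order factors. For uniformity and identity, it also left a gap between $\Omega(\log n+1/\eps^2)$ and $\tilde O(\log n/\eps^2)$.

\section{Results and Discussion}

We close these gaps. Throughout, $n\ge2$ and $0<\eps\le1/2$, and all implied constants are absolute.

\begin{theorem}\label{thm:equiv}
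Let $0<\delta\le1/3$. The number of $\NACOND$ queries necessary and sufficient to test equivalence with failure probability at most $\delta$ is
\[
\Theta\left(\frac{\log(1/\delta)}{\eps^2}\,\log\Big(2+\frac{n}{\log(1/\delta)}\Big)\right).
\]
In particular, it is $\Theta(\log n/\eps^2)$ for $\delta=1/3$.
\end{theorem}

\begin{theorem}\label{thm:id}
For every known $q$, identity to $q$ can be tested with failure probability at most $1/3$ using $O(\log n/\eps+1/\eps^2)$ $\NACOND$ queries. This is optimal when $q$ is uniform.
\end{theorem}

A small change to the identity tester removes the logarithms from the adaptive bound of FJOPS.

\begin{corollary}\label{cor:adaptive}
Identity can be tested with failure probability at most $1/3$ using $O(1/\eps^2)$ $\COND$ queries, made in two batches. This is optimal for any number of batches.
\end{corollary}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.4}
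\begin{tabular}{@{}lccc@{}}
\toprule
& Uniformity & Identity & Equivalence\\
\midrule
Earlier upper bound & $\tilde O\big(\frac{\log n}{\eps^2}\big)$~\cite{KT} & $\tilde O\big(\frac{\log n}{\eps^2}\big)$~\cite{Kam} & $\tilde O\big(\frac{\log n}{\eps^2}\big)$~\cite{Kam}\\
Earlier lower bound & $\Omega\big(\log n+\frac1{\eps^2}\big)$~\cite{ACK,CRS} & $\Omega\big(\log n+\frac1{\eps^2}\big)$~\cite{ACK,CRS} & $\Omega\big(\frac{\log n}{\eps^2}\big)$~\cite{Kam}\\
This paper & $\Theta\big(\frac{\log n}{\eps}+\frac1{\eps^2}\big)$ & $\Theta\big(\frac{\log n}{\eps}+\frac1{\eps^2}\big)$ & $\Theta\big(\frac{\log n}{\eps^2}\big)$\\
\bottomrule
\end{tabular}
\caption{Query complexity under $\NACOND$, with failure probability $1/3$.}\label{tab}
\end{table}

Table~\ref{tab} compares these results with earlier ones. The three problems have the same complexity for constant $\eps$, but not in general. At $\eps=1/\log n$, identity costs $\Theta(\log^2n)$ and equivalence costs $\Theta(\log^3n)$. Moreover, once $\eps\le1/\log n$, adaptivity saves only a constant factor for identity testing.

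We do not determine the dependence on $\delta$ for uniformity and identity. The question in~\cite{Kam} about the number of rounds of adaptivity needed for equivalence also remains open.

\subsection{Techniques}

\paragraph{Upper Bounds.}
Like~\cite{KT,Kam}, our equivalence tester compares $p$ and $q$ on random sets of many densities. From~\cite{Kam} we take the plan of the analysis: condition on heavy symbols being absent, compare a symbol with a random part of a tail as in FJOPS, and finish with Levin's work-investment strategy~\cite{Gol,BRY}. Two new steps remove the extra factors.

The first is the choice of density. A symbol of weight $w_i$ and tail mass $T_i$ is analyzed in~\cite{Kam} at density about $w_i$. We use the running minimum of $w_i/\sqrt{T_i}$. These densities still have a bounded sum, and they give a lower bound on the $3/2$-th moment of the discrepancy. Because $3/2<2$, the costs of the work-investment scales form a convergent series.

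The second step avoids a union bound over the $\log n$ densities. We use a test whose false alarm probability is a small multiple of the probability of a certain collision. We read the results from dense sets to sparse sets, and stop reading after too many collisions. This controls false alarms, and we show that the evidence for $p\ne q$ appears before we stop.

For identity, we separate the symbols on which $p/q$ is very large. Only the search for these must range over $\log n$ scales, and its cost is linear in $1/\eps$. The remaining symbols are compared with groups of lighter symbols, as in FJOPS.

\paragraph{Lower Bounds.}
As in~\cite{ACK,Kam}, we plant a random set at a random scale. We add a uniform background and realize each query as a race between Poisson clocks. After the background is revealed, the observations at different symbols are independent, however the query sets overlap. This gives short proofs of both lower bounds.

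\section{Preliminaries}

A query is a nonempty set $S\subseteq[n]$. The oracle for $p$ answers with an independent sample from $p_S$, which is $p$ conditioned on $S$ if $p(S)>0$ and is uniform on $S$ otherwise. Hats denote empirical distributions, and $z_+=\max\{z,0\}$.

A \emph{density} is a number $\rho=2^{-j}$ with $j\ge1$ an integer. Under $\Prob_\rho$, the set $S$ contains each symbol independently with probability $\rho$. Splitting the sum at $\rho=a$ shows that
\begin{equation}\label{eq:dyadic}
\sum_\rho\rho\min\{1,a/\rho\}^2\le4a\qquad\text{for all }a\ge0.
\end{equation}

\subsection{Useful Tools}

The first tool is a form of Levin's strategy. For integers $s\ge0$, put
\[
\kappa_s=2^{-7s/4}/16,\qquad K_s=\lceil16/\kappa_s\rceil.
\]

\begin{lemma}\label{lem:levin}
Let $\nu$ be a measure of total mass at most $1$, and let $f\ge0$ satisfy $\int f^{3/2}d\nu\ge\eta^{3/2}>0$. Then $\nu(f\ge2^{s-1}\eta)\ge\kappa_s$ for some $s\ge0$.
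\end{lemma}
\begin{proof}
Otherwise $\int f^{3/2}d\nu\le(\eta/2)^{3/2}+\sum_{s\ge0}(2^s\eta)^{3/2}\kappa_s<0.8\,\eta^{3/2}$.
\end{proof}

We also need two testing primitives, proved in Appendix~\ref{app}. The first uses a standard $\ell_2$ statistic (see~\cite{BFRSW,CDVV}). What matters here is the factor $\|P\|_2^4$.

\begin{lemma}\label{lem:l2}
For $0<t\le2$ and $0<\beta<1$, there is a test using $O(\log(2/\beta)/t^2)$ samples from each of $P$ and $Q$ with the following properties. If $\|P-Q\|_2\ge t$, it rejects with probability at least $1/2$. If $P=Q$, it rejects with probability at most $\beta\|P\|_2^4$.
\end{lemma}

Let $h=\lceil\ln(1/\delta)\rceil\ge2$, and define the norm $\|f\|_{(h)}=\max_{|A|\le h}\sum_{x\in A}|f(x)|$.

\begin{lemma}\label{lem:head}
With $O(h/\eps^2)$ ordinary samples, one can distinguish $p=q$ from $\|p-q\|_{(h)}>\eps/4$ with failure probability at most $\delta/2$.
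\end{lemma}

\section{The Algorithm}\label{sec:alg}

Algorithm~\ref{alg} is the main subroutine. With $c_0>0$ the absolute constant of Lemma~\ref{lem:moment}, its parameters are
\[
t_s=2^{s-1}c_0\eps,\qquad L_s=\lceil2000K_s/\kappa_s^2\rceil,\qquad \beta_s=\frac{2^{-s}}{20L_s},
\]
and $\cR_s$ is the set of densities in $[\kappa_s/(8n),\,1/h]$. Empty sets are not queried, and are neither marked nor flagged.

\begin{algorithm}[ht]
\caption{\textsc{Scan}}\label{alg}
\begin{algorithmic}[1]
\For{each $s\ge0$ with $t_s\le2$}
\State For each $\rho\in\cR_s$, draw $K_s$ independent sets from $\Prob_\rho$.
\State List these sets in order of decreasing $\rho$.
\For{each set $S$ on the list}
\State Draw $X,X'\sim p_S$ and $Y,Y'\sim q_S$. \emph{Mark} $S$ if $X=X'$ and $Y=Y'$.
\State Run Lemma~\ref{lem:l2} on $p_S,q_S$ with parameters $t_s,\beta_s$. \emph{Flag} $S$ if it rejects.
\EndFor
\State \textbf{Reject} if some flagged set has fewer than $L_s$ marked sets before it on the list.
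\EndFor
\State \textbf{Accept}.
\end{algorithmic}
\end{algorithm}

The answers affect only the final decision, so all queries can be made in advance. We have $|\cR_s|=O(\log(2+n/h)+s)$ and $\log(2/\beta_s)=O(s+1)$. The number of queries is therefore at most a constant times
\[
\sum_s\frac{K_s|\cR_s|(s+1)}{t_s^2}
=O\Big(\frac1{\eps^2}\sum_{s\ge0}2^{-s/4}(s+1)\big(\log(2+n/h)+s\big)\Big)
=O\Big(\frac{\log(2+n/h)}{\eps^2}\Big).
\]

The full tester runs Lemma~\ref{lem:head} once and \textsc{Scan} $O(h)$ times. It rejects if the former rejects or if most runs of the latter do. Its query count is the one in Theorem~\ref{thm:equiv}.

\section{Analysis of Algorithm~\ref{alg}}

Define
\[
\Delta(S)=\|p_S-q_S\|_2,\qquad c(S)=\|p_S\|_2^2\,\|q_S\|_2^2,
\]
with both equal to zero for $S=\emptyset$. Thus $c(S)$ is the probability that $S$ is marked. The key lemma says that some initial part of one list has enough discrepancy and few marks.

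\begin{lemma}\label{lem:key}
Suppose $\TV(p,q)\ge\eps$ and $\|p-q\|_{(h)}\le\eps/4$. There are $s\ge0$ and $\rho^*$ such that the set $\cR^*=\{\rho\in\cR_s:\rho\ge\rho^*\}$ satisfies
\[
\text{\rm(a)}\ \sum_{\rho\in\cR^*}\Prob_\rho[\Delta(S)\ge t_s]\ge\frac{\kappa_s}2,
\qquad
\text{\rm(b)}\ \sum_{\rho\in\cR^*}\E_\rho[c(S)]\le\frac{192}{\kappa_s^2}.
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:equiv}]
Suppose $p=q$. Fix $s$, and let $S_1,S_2,\dots$ be its list. Let $E_a$ be the event that fewer than $L_s$ sets before $S_a$ are marked. This event is independent of $S_a$ and its samples. By Lemma~\ref{lem:l2}, $\Prob[S_a\text{ flagged}]\le\beta_s\Prob[S_a\text{ marked}]$. So this list causes rejection with probability at most
\[
\beta_s\sum_a\Prob[E_a\text{ and }S_a\text{ marked}]\le\beta_sL_s=2^{-s}/20,
\]
since at most $L_s$ of the events in the sum can occur together. Hence \textsc{Scan} rejects with probability at most $1/10$.

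Now suppose $\TV(p,q)\ge\eps$. If $\|p-q\|_{(h)}>\eps/4$, Lemma~\ref{lem:head} applies. Otherwise take $s$ and $\cR^*$ from Lemma~\ref{lem:key}. Part (a) forces $t_s\le\sqrt2$, so this list is used. The sets with densities in $\cR^*$ form a prefix of it. By (a), none of them is flagged with probability at most $\exp(-K_s\kappa_s/4)\le e^{-4}$. By (b) and Markov's inequality, $L_s$ or more of them are marked with probability at most $1/10$. Hence \textsc{Scan} rejects with probability at least $4/5$.

In both cases, a majority vote over $O(h)$ runs errs with probability at most $\delta/2$.
\end{proof}

The rest of this section proves Lemma~\ref{lem:key}, and assumes its hypotheses. We use the notation of~\cite{Kam}. Let $w=(p+q)/2$, and relabel so that its support is $[n']$ and $w_1\ge\dots\ge w_{n'}>0$. For $i\in[n']$, put
\[
v_i=\frac{p(i)-q(i)}{p(i)+q(i)},\qquad T_i=\sum_{x\ge i}w_x,\qquad m_i=\frac1{T_i}\sum_{x\ge i}w_xv_x,
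\]
and let $T_{n'+1}=0$. Sums of weights range over $[n']$. We have $m_1=0$, $\sum_iw_i|v_i|\ge\eps$, and $\sum_{i\le h}w_i|v_i|\le\eps/8$. In particular $n'>h$.

\subsection{A Tail-Discrepancy Lemma for Blocks}

The case of singleton intervals in the next lemma is Lemma 8 of~\cite{FJOPS}.

\begin{lemma}\label{lem:block}
Partition $[n']$ into intervals, and let $g(i)$ be the first index of the interval containing $i$. Then $\sum_iw_i|v_i-m_{g(i)}|\ge\TV(p,q)/2$.
\end{lemma}
\begin{proof}
Let the intervals start at $1=g_1<\dots<g_B$, and let $D_b$ be the contribution of the $b$th interval to the sum. Since $\sum_{i\ge g_b}w_i(v_i-m_{g_b})=0$, for $b<B$ we have
\[
T_{g_{b+1}}|m_{g_{b+1}}-m_{g_b}|=\Big|\sum_{i\ge g_{b+1}}w_i(v_i-m_{g_b})\Big|\le D_b.
\]
Telescoping from $m_1=0$ gives
\[
\sum_iw_i|m_{g(i)}|\le\sum_{b<B}T_{g_{b+1}}|m_{g_{b+1}}-m_{g_b}|\le\sum_bD_b.
\]
By the triangle inequality, $\sum_iw_i|v_i|\le2\sum_bD_b$.
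\end{proof}

We now choose the blocks and their densities. Let $u_i=w_i/\sqrt{T_i}$, and let $k(i)$ be the first minimizer of $u$ on $[i]$. The level sets of $k$ are intervals, and $k(i)$ is the first index of the one containing $i$. Let $\rho_i$ be the density with
\[
u_{k(i)}/4<\rho_i\le u_{k(i)}/2.
\]
Then $\rho_i$ is nonincreasing in $i$, and $\rho_i\le u_a/2$ for every $a\le i$. Since $u_i\le2(\sqrt{T_i}-\sqrt{T_{i+1}})$, it follows that
\begin{equation}\label{eq:rho}
\rho_i\le1/i,\qquad\sum_{i\ge a}\rho_i\le\sqrt{T_a}.
\end{equation}

Next we discard the first $h$ symbols. Let $k_0=k(h+1)$, merge all blocks before $k_0$ into one, and apply Lemma~\ref{lem:block}. Because $T_{k_0}|m_{k_0}|\le\sum_{i<k_0}w_i|v_i|$, the indices $i\le h$ contribute at most
\[
\sum_{i\le h}w_i|v_i|+T_{k_0}|m_{k_0}|\le\eps/4.
\]
Therefore
\begin{equation}\label{eq:tail}
\sum_{i>h}w_i|v_i-m_{k(i)}|\ge\eps/4.
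\end{equation}

\subsection{Discrepancy under Random Restrictions}

Let $A_i$ be the event that $i\in S$ and that $S$ contains no index smaller than $k(i)$. These events overlap, so we weight them by the count $N_i(S)=|\{x\in S\cap[n']:\rho_x=\rho_i\}|$. Define a measure on pairs $(i,S)$ with $h<i\le n'$ and $S\in A_i$ by
\[
\nu(i,S)=\Prob_{\rho_i}(S)/N_i(S).
\]
By~\eqref{eq:rho} and the definition of $N_i$, for every $a$, every density $\rho$, and every family $\mathcal F$ of sets,
\begin{equation}\label{eq:nu}
\nu(i\ge a)\le\sqrt{T_a}\le1,\qquad\nu(\rho_i=\rho,\ S\in\mathcal F)\le\Prob_\rho[\mathcal F].
\end{equation}

\begin{lemma}\label{lem:moment}
There is an absolute constant $c_0>0$ such that $\int\Delta^{3/2}d\nu\ge(c_0\eps)^{3/2}$.
\end{lemma}
\begin{proof}
Fix $i>h$, write $k=k(i)$, and draw $S$ from $\Prob_{\rho_i}$. Since $k\le1/\rho_i$ and $\rho_i\le1/2$, we have $\rho_i/4\le\Prob[A_i]\le\rho_i$.

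Let $Y=\sum_{x\in S}w_x(v_i-v_x)$. Substituting $p=w(1+v)$ and $q=w(1-v)$ gives $p(i)q(S)-q(i)p(S)=2w_iY$. Also $p(S)q(S)\le w(S)^2$. Hence on $A_i$,
\[
2w_i|Y|\le\Delta(S)\,w(S)^2.
\]
This holds even if $p(S)q(S)=0$, because the left side then vanishes. Moreover $\E[Y\mid A_i]=\rho_iT_k(v_i-m_k)$. Setting $V_i=w(S)/w_k$, we obtain
\[
\E[\ind_{A_i}\Delta V_i^2]\ge\frac{2w_i}{w_k^2}\cdot\frac{\rho_i}4\cdot\rho_iT_k|v_i-m_k|
=\frac{\rho_i^2}{2u_k^2}\,w_i|v_i-m_k|\ge\frac{w_i|v_i-m_k|}{32}.
\]

Given $A_i$, each of $V_i$ and $N_i$ is at most $1$ plus a sum of independent $[0,1]$-valued variables. For $V_i$ this sum has mean at most $\rho_iT_k/w_k\le1/2$. For $N_i$ it has mean at most $1$, since $\rho_x=\rho_i$ implies $x\le1/\rho_i$. Thus $\E[e^{V_i}\mid A_i]$ and $\E[e^{N_i}\mid A_i]$ are at most $e^e$. By Cauchy--Schwarz, $\E[\ind_{A_i}V_i^6N_i^2]\le C\rho_i$ for an absolute constant $C$.

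Now sum over $i>h$, and use~\eqref{eq:tail} and H\"older's inequality:
\[
\frac\eps{128}\le\int\Delta V_i^2N_i\,d\nu
\le\Big(\int\Delta^{3/2}d\nu\Big)^{2/3}\Big(\int V_i^6N_i^3\,d\nu\Big)^{1/3}.
\]
The last integral is at most $C\sum_i\rho_i\le C$, so we may take $c_0=C^{-1/3}/128$.
\end{proof}

\subsection{Finding the Discrepancy before Too Many Collisions}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
By Lemmas~\ref{lem:levin} and~\ref{lem:moment}, there is an $s$ with $\nu(\Delta\ge t_s)\ge\kappa_s$. Put $\tau=\kappa_s^2/4$. Let $i^*$ be the last index with $T_{i^*}\ge\tau$, and set $\rho^*=\rho_{i^*}$ and $k=k(i^*)$.

(a) By~\eqref{eq:nu}, $\nu(i>i^*)\le\kappa_s/2$, and so $\nu(i\le i^*,\,\Delta\ge t_s)\ge\kappa_s/2$. Since $w_k\ge T_k/n$ and $T_k\ge\tau$, every $i$ with $h<i\le i^*$ satisfies
\[
\frac1h\ge\rho_i\ge\rho^*>\frac{u_k}4\ge\frac{\sqrt{T_k}}{4n}\ge\frac{\kappa_s}{8n}.
\]
Thus $\rho_i\in\cR^*$, and the second part of~\eqref{eq:nu} gives (a).

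(b) Fix $\rho\ge\rho^*$. The weight of $S\cap\{k,\dots,n'\}$ has mean $\rho T_k$ and variance at most $\rho w_kT_k$. Also $w_k\le u_k<4\rho^*$. By Chebyshev's inequality,
\[
\Prob_\rho[w(S)<\rho\tau/2]\le\frac{4w_k}{\rho T_k}\le\frac{16\rho^*}{\rho\tau}.
\]
These probabilities sum to at most $32/\tau$ over $\rho\ge\rho^*$, and $c(S)\le1$ always.

Suppose instead that $w(S)\ge\rho\tau/2$. One of $p(S)$ and $q(S)$ is at least $w(S)$, say $p(S)$. Then $p_S(x)\le2w_x/w(S)$, so
\[
c(S)\le\|p_S\|_2^2\le\sum_{x\in S}\min\Big\{1,\frac{4w_x}{\rho\tau}\Big\}^2.
\]
By~\eqref{eq:dyadic}, the expectations of the right side sum over $\rho$ to at most $\sum_x16w_x/\tau=16/\tau$. The total is at most $48/\tau=192/\kappa_s^2$.
\end{proof}

\section{Identity Testing}

In this section $q$ is known. Set $\eta=\eps/100$ and $R=2^{11}$. Call $x$ a \emph{spike} if $p(x)>Rq(x)$, and let $e(x)=(p(x)-Rq(x))_+$. The upper bound in Theorem~\ref{thm:id} follows by running the next two tests and rejecting if either does.

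\begin{lemma}\label{lem:spike}
There is a test with $O(\log n/\eps+1/\eps^2)$ $\NACOND$ queries that distinguishes $p=q$ from $\|e\|_1\ge7\eta$ with probability at least $9/10$.
\end{lemma}

\begin{lemma}\label{lem:bulk}
There is a test with $O(1/\eps^2)$ $\NACOND$ queries that, with probability at least $9/10$, distinguishes $p=q$ from the case where $\TV(p,q)\ge\eps$ and $\|e\|_1<7\eta$.
\end{lemma}

\subsection{Finding Spikes}

\begin{proof}[Proof of Lemma~\ref{lem:spike}]
We bucket by $q$, as in~\cite{CFGM,KT}. Let $M=\lceil\log_2(n/\eta)\rceil$. The \emph{regular} buckets are $\{x:2^{-b-1}<q(x)\le2^{-b}\}$ for $0\le b<M$. One more bucket holds the remaining symbols, and has $q$-mass at most $\eta$. Let $F$ be the union of the buckets $B$ with $p(B)>2q(B)$. The test has two steps.

\emph{Step 1.} Draw $d=C(M+1)/\eta$ ordinary samples, for a large constant $C$. Reject if
\[
Z=\sum_B\big(\hat p(B)-\tfrac32q(B)\big)_+\ge\eta/8.
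\]
Suppose $p=q$. The inequality $(z-a)_+\le z^2/(4a)$, with $z=\hat p(B)-q(B)$ and $a=q(B)/2$, bounds the mean of each term by $1/(2d)$. (Terms with $q(B)=0$ vanish.) So we reject with probability at most $1/100$. If instead $p(F)\ge\eta$, then by Chebyshev's inequality $Z\ge\hat p(F)-\frac34p(F)\ge\eta/8$ with probability at least $99/100$.

\emph{Step 2.} Let $K=\lceil2^{10}/\eta\rceil$ and $d_j=4+\lceil2(\log_2K)/j\rceil$. For each $6\le j\le\log_2n$, perform $K$ independent trials of the following form. Choose a bucket $B$ with probability $q(B)$. If $B$ is regular and $|B|\ge2^j$, choose a uniformly random $S\subseteq B$ of size $2^j$ and draw $2d_j$ samples from $p_S$. Reject if some symbol appears at least $d_j$ times.

If $p=q$, each symbol of $S$ has conditional probability at most $2^{1-j}$. A trial then rejects with probability at most
\[
2^j\,4^{d_j}\,2^{(1-j)d_j}\le2^{j-jd_j/2}\le2^{-j}/K.
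\]
The sum over all trials is at most $1/32$.

Now suppose $\|e\|_1\ge7\eta$ and $p(F)<\eta$. The last bucket either lies in $F$ or has $p$-mass at most $2\eta$. So the set $X$ of spikes in regular buckets outside $F$ has $p(X)\ge\eta$. For $x\in X$ in bucket $B$, put $\bar q=q(B)/|B|$, and define $j$ by
\[
2^j\le\frac{p(x)}{16\bar q}<2^{j+1}.
\]
Since $R\bar q/2<p(x)\le2q(B)$, we have $j\ge6$ and $2^j\le|B|$. A trial with this $j$ has $x\in S$ with probability $2^j\bar q\ge p(x)/32$. Given $x\in S$, the mean of $p(S\setminus\{x\})$ is at most $2^jp(B)/|B|\le p(x)/8$. So $p_S(x)\ge4/5$ with conditional probability at least $1/2$. In that case the trial rejects with probability at least $1/2$, by Markov's inequality.

Within a trial, the events $p_S(x)\ge4/5$ for different $x$ are disjoint. The rejection probabilities of all trials therefore sum to at least $Kp(X)/128\ge8$. Some trial rejects with probability at least $1-e^{-8}$.

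The two steps use $O\big(\eps^{-1}(\log n+\log(1/\eps)\log(2\log_2n))\big)$ queries. By $2ab\le a^2+b^2$, this is $O(\log n/\eps+1/\eps^2)$.
\end{proof}

\subsection{Testing in the Absence of Spikes}

Sort the support of $q$ by decreasing probability, and cut it into intervals $I_0,I_1,\dots$ as follows. If mass $Q_a>0$ remains, let $I_a$ be the shortest prefix of the remaining symbols with mass at least $Q_a/2$. Then $Q_a\le2^{-a}$. Let $z_a$ be the last symbol of $I_a$. Define the \emph{head} and its \emph{reference set} by
\[
H_a=I_a\setminus\{z_a\},\qquad F_a=\{z_a\}\cup I_{a+1},
\]
where $I_{a+1}=\emptyset$ if nothing remains. We have $q(H_a)<Q_a/2$ and $q(F_a)\ge(Q_a-q(H_a))/2$. Thus $q(H_a)\le2q(F_a)$. Each symbol belongs to at most two reference sets.

The \emph{cells} are the heads, the singletons $\{z_a\}$, and the set where $q$ vanishes. Let $\Gamma=\sum_C|p(C)-q(C)|$, summed over cells. When $q(A)>0$, write $r(A)=p(A)/q(A)$.

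For $i\in H_a$, every symbol of $F_a$ has $q$-mass at most $q(i)$, and $q(F_a)\ge q(i)/2$. So we can partition $F_a$ into groups of $q$-mass in $[q(i)/2,\,2q(i)]$. To do so, close each group once it reaches $q(i)/2$, and add any remainder to the last group.

A \emph{random comparison} draws $i\sim q$. If $i\in H_a$, it picks a group $G$ of this partition with probability $q(G)/q(F_a)$, and sets $S=\{i\}\cup G$. If $i$ is in no head, it sets $S=\{i\}$. Its discrepancy is $D=|p_S(i)-q_S(i)|$.

\begin{lemma}\label{lem:compare}
$\|p-q\|_1\le\Gamma+9R\,\E[D]+10\|e\|_1$.
\end{lemma}
\begin{proof}
Let $i\in H_a$. If $p(S)>0$, then
\[
D=\frac{q(i)q(G)}{q(S)^2}\cdot\frac{|r(i)-r(G)|}{r(S)}\ge\frac29\cdot\frac{|r(i)-r(G)|}{\max\{r(i),r(G)\}}.
\]
It follows that
\begin{equation}\label{eq:trunc}
D\ge\frac2{9R}\big|\min\{r(i),R\}-\min\{r(G),R\}\big|,
\end{equation}
and this is trivially true if $p(S)=0$. Hence
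\[
|r(i)-r(G)|\le\frac{9R}2D+\frac{e(i)}{q(i)}+\frac{e(G)}{q(G)}.
\]
The mean of $r(G)$ is $r(F_a)$, and that of $e(G)/q(G)$ is $e(F_a)/q(F_a)$. Averaging over $i$ and $G$,
\[
\sum_a\sum_{i\in H_a}q(i)|r(i)-r(F_a)|
\le\frac{9R}2\E[D]+\|e\|_1+\sum_a\frac{q(H_a)}{q(F_a)}e(F_a)
\le\frac{9R}2\E[D]+5\|e\|_1.
\]
For a nonempty head, the triangle inequality through $r(F_a)$ and $r(H_a)$ gives
\[
\sum_{i\in H_a}q(i)|r(i)-1|\le2\sum_{i\in H_a}q(i)|r(i)-r(F_a)|+|p(H_a)-q(H_a)|.
\]
Every other cell $C$ contributes exactly $|p(C)-q(C)|$ to $\|p-q\|_1$. Summing over cells finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bulk}]
First draw $d=O(1/\eta^2)$ ordinary samples, and reject if $\sum_C|\hat p(C)-q(C)|\ge\eta/2$. If $p=q$, this statistic has mean at most $\sum_C\sqrt{q(C)/d}\le7/\sqrt d$. If $\Gamma\ge\eta$, some union of cells $U$ has $p(U)-q(U)\ge\eta/2$, and the statistic is at least $2(\hat p(U)-q(U))$. So this step distinguishes $p=q$ from $\Gamma\ge\eta$ with probability at least $99/100$.

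Next, for each $s\ge0$ with $t'_s:=2^{s-1}\eps/(9R)\le1$, draw $K_s$ random comparisons. For each one, estimate $p_S(i)$ within $t'_s/3$, with failure probability $2^{-s}/(100K_s)$. Reject if an estimate differs from $q_S(i)$ by more than $t'_s/2$. By Hoeffding's inequality, this takes
\[
O\Big(\sum_sK_s(s+1)/(t'_s)^2\Big)=O(1/\eps^2)
\]
queries. All estimates are accurate with probability at least $49/50$, in which case this step accepts $p=q$.

Finally, suppose $\TV(p,q)\ge\eps$, $\|e\|_1<7\eta$, and $\Gamma<\eta$. Lemma~\ref{lem:compare} gives $\E[D]\ge\eps/(9R)$. By Jensen's inequality and Lemma~\ref{lem:levin}, $\Prob[D\ge t'_s]\ge\kappa_s$ for some $s$. We draw such a comparison at scale $s$ with probability at least $1-e^{-16}$, and an accurate estimate then causes rejection.
\end{proof}

\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:adaptive}]
Keep the test of Lemma~\ref{lem:bulk}, and replace Lemma~\ref{lem:spike} by the following test. Draw $O(1/\eta)$ samples from $p$. In a second batch, for each sample $i$ that lies in a head, choose $G$ as above and estimate $p_S(i)$ within $1/20$. Reject if an estimate differs from $q_S(i)$ by more than $1/10$. With $O(\log(1/\eps))$ queries each, all estimates are accurate with probability at least $99/100$.

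The test of Lemma~\ref{lem:bulk} also detects $\Gamma\ge\eta$, so it remains to treat $\Gamma<\eta$ and $\|e\|_1\ge7\eta$. The $e$-mass outside the heads is at most $\Gamma$. If $r(F_a)>2$, then $q(H_a)\le2q(F_a)\le2|p(F_a)-q(F_a)|$, and so
\[
p(H_a)\le|p(H_a)-q(H_a)|+2|p(F_a)-q(F_a)|.
\]
Each $F_a$ is a union of cells, so these heads have total $p$-mass at most $5\Gamma$. The spikes in the other heads therefore have $p$-mass at least $\eta$. For each of them, $r(G)\le4$ with probability at least $1/2$, and then~\eqref{eq:trunc} gives $D\ge1/5$. With probability at least $99/100$, one of our samples leads to such a comparison.
\end{proof}

\section{Lower Bounds}

\subsection{Replacing Queries by Poisson Processes}

We reveal the tester's random seed, which fixes its query sets $S_1,\dots,S_N$. In our instances, the answer to query $i$ is $x\in S_i$ with probability proportional to $1+\mu_{i,x}$, for some rates $\mu_{i,x}\ge0$.

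These answers can be generated by a race of exponential clocks. Independently for each $i$, draw an exponential variable $\tau_i$ of rate $|S_i|$ and a uniform symbol $Z_i\in S_i$. For each $x\in S_i$, run an independent Poisson process of rate $\mu_{i,x}$ on $[0,\tau_i]$. Answer with the symbol that has the earliest arrival, or with $Z_i$ if there is no arrival. The answer is $x$ with probability $(1+\mu_{i,x})/\sum_{x'\in S_i}(1+\mu_{i,x'})$, as required.

We give the tester all the $\tau_i$, the $Z_i$, and the processes, which can only help it. The law of $(\tau,Z)$ does not depend on the rates. Symbol $x$ is observed for total time $y_x=\sum_{i:x\in S_i}\tau_i$. Writing $\Lambda_x=\E[y_x]=\sum_{i:x\in S_i}1/|S_i|$, we have
\begin{equation}\label{eq:exposure}
\sum_x\Lambda_x=N,\qquad\E[y_x^2]\le2\Lambda_x^2.
\end{equation}

\subsection{Equivalence Testing}

We use the Hellinger affinity $\mathrm{Aff}(P,Q)=\int\sqrt{dP\,dQ}$. It multiplies over independent coordinates, and the two error probabilities of any test sum to at least $\mathrm{Aff}(P,Q)^2/2$.

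\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:equiv}]
We may assume $\delta\le1/36$, by repeating the tester a constant number of times.

First compare $p=q=(\frac12,\frac12,0,\dots)$ with $p=(\frac{1+\eps}2,\frac{1-\eps}2,0,\dots)$ and $q=(\frac{1-\eps}2,\frac{1+\eps}2,0,\dots)$. Each answer has affinity at least $\sqrt{1-\eps^2}\ge e^{-\eps^2}$. So $N=\Omega(h/\eps^2)$, which suffices when $n<2^{10}h$.

Otherwise let $J=\lfloor\log_2(n/(256h))\rfloor=\Omega(\log(2+n/h))$. Choose $\rho$ uniformly from $\{2^{-1},\dots,2^{-J}\}$, a set $W$ from $\Prob_\rho$, and independent uniform signs $\sigma_x$. Let
\[
p(x)\propto1+\frac8\rho\ind_W(x)(1+\gamma\sigma_x),\qquad
q(x)\propto1+\frac8\rho\ind_W(x)(1-\gamma\sigma_x),
\]
where $\gamma=0$ under the null and $\gamma=2\eps$ under the alternative. From now on, $\gamma$ denotes the latter value.

We check that the alternative is usually far. Let $W_\pm=\{x\in W:\sigma_x=\pm1\}$. By Chernoff's bound, both numbers $8|W_\pm|/(\rho n)$ lie in $[3,5]$, except with probability $4e^{-\rho n/96}\le\delta$. Both normalizing constants are then at most $11n$. If that of $p$ is the smaller, then $p(W_+)-q(W_+)\ge6\gamma/11\ge\eps$. Otherwise $q(W_-)-p(W_-)\ge\eps$ in the same way. So a correct tester has error probabilities summing to at most $3\delta$ on these two hypotheses.

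Reveal $\rho$ and $W$ as well. Given the seed and $(\rho,\tau,Z)$, the observations at different symbols are independent. For $x\in W$, let $\mathcal L_\sigma$ be the likelihood ratio of its processes under sign $\sigma$ to the null. The Poisson generating function gives
\[
\E_0[\mathcal L_\sigma\mathcal L_{\sigma'}]=e^{\sigma\sigma'\zeta_x},\qquad
\zeta_x=\frac{8\gamma^2y_x}\rho=\frac{32\eps^2y_x}\rho.
\]
Thus $\mathcal L=(\mathcal L_++\mathcal L_-)/2$ has $\E_0[\mathcal L^2]=\cosh\zeta_x\le e^{\zeta_x^2/2}$. By H\"older's inequality,
\[
\E_0[\sqrt{\mathcal L}]\ge\E_0[\mathcal L^2]^{-1/2}\ge1-\min\{1,\zeta_x\}^2.
\]
Since $x\in W$ with probability $\rho\le1/2$, the affinity at $x$ is at least
\[
1-\rho\min\{1,\zeta_x\}^2\ge\exp\big(-2\rho\min\{1,\zeta_x\}^2\big).
\]
The variables we conditioned on have the same law under both hypotheses. By Jensen's inequality, \eqref{eq:dyadic}, and~\eqref{eq:exposure}, the overall affinity is therefore at least
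\[
\exp\Big(-2\,\E\sum_x\rho\min\{1,32\eps^2y_x/\rho\}^2\Big)\ge\exp(-256\eps^2N/J).
\]
Hence $6\delta\ge\exp(-512\eps^2N/J)$, which gives $N=\Omega(hJ/\eps^2)$.
\end{proof}

\subsection{Uniformity Testing}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:id} and Corollary~\ref{cor:adaptive}]
The bound $\Omega(1/\eps^2)$ holds even for adaptive testers~\cite{CRS}. We recall why. It is trivial for $\eps>1/12$. For smaller $\eps$, multiply $\lfloor n/2\rfloor$ of the uniform probabilities by $1+3\eps$, and as many by $1-3\eps$. The result is $\eps$-far from uniform, and each query contributes $O(\eps^2)$ to the Kullback--Leibler (KL) divergence.

So we may assume that $n$ is large and $\eps\ge1/\log n$, and must show $N=\Omega(\log n/\eps)$. Choose $\rho$ uniformly from the $J=\Theta(\log n)$ densities in $[n^{-1/2},n^{-1/4}]$, and draw $W$ from $\Prob_\rho$. Put $\alpha=16\eps$ and $\theta=\alpha/\rho$, and let
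\[
p(x)\propto2+\theta\ind_W(x).
\]
With probability $1-o(1)$, we have $\rho n/2\le|W|\le2\rho n$. Then $p(W)\ge4\eps/(1+4\eps)\ge4\eps/3$ and $|W|/n\le\eps/3$, so $p$ is $\eps$-far from uniform.

Fix the seed and $\rho$; this time $W$ is not revealed. Under the alternative, use the rates $\mu_{i,x}=1+\theta\ind_W(x)$. Under the null, any rates that are constant on each $S_i$ give uniform answers. We use $1+\alpha$ if $|S_i|>\theta$, and $1$ otherwise. Define
\[
H=\{x:\theta\Lambda_x\ge1\},\qquad
\Phi=\sum_x\rho\min\{1,\theta\Lambda_x\}^2,\qquad
\Psi=\alpha\sum_{i:|S_i|>\theta}\frac\theta{|S_i|}.
\]
We claim that the total variation distance between the two sets of observations is at most $4\Phi+\sqrt\Psi$. We may assume $\Phi\le1$, so that $|H|\le1/\rho$. Given $\tau$, the symbols are independent, and we can add their contributions.

\emph{Symbols outside $H$.} Every query containing such an $x$ has $|S_i|>\theta$. Under both hypotheses, its observation is the union of a rate-one process and an independent set of extra arrivals. Given their number, the extra arrivals are uniform over the observation time. It therefore suffices to compare these numbers. Under the null, the number is $\mathrm{Poi}(\alpha y_x)$. Under the alternative, it is $\mathrm{Poi}(\theta y_x)$ with probability $\rho$, and zero otherwise.

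These laws have equal means. If $b_k$ is the difference of their probabilities at $k$, then $b_1=-\sum_{k\ge2}kb_k$ and $b_0=\sum_{k\ge2}(k-1)b_k$. Their distance is thus at most $\sum_{k\ge2}k|b_k|$. This is at most the sum of their second factorial moments, namely
\[
\alpha^2y_x^2+\rho\theta^2y_x^2\le2\rho\theta^2y_x^2.
\]
By~\eqref{eq:exposure}, the expected contribution of $x$ is at most $4\rho(\theta\Lambda_x)^2$.

\emph{Symbols in $H$.} At a cost of $\rho|H|$, we may suppose that none of them is in $W$. We then compare rate $1$ with rate $1+\alpha$, on the queries with $|S_i|>\theta$. The KL divergence per unit time is $\alpha-\ln(1+\alpha)\le\alpha^2/2$. Its expected total is at most
\[
\frac{\alpha^2}2\sum_{i:|S_i|>\theta}\frac{|H|}{|S_i|}\le\frac\Psi2.
\]
By Pinsker's inequality, this part contributes at most $\rho|H|+\sqrt\Psi$. The claim follows.

Finally, average over $\rho$ and the seed. By~\eqref{eq:dyadic} and~\eqref{eq:exposure}, $\E[\Phi]\le4\alpha N/J$. Summing a geometric series for each query gives $\E[\Psi]\le2\alpha N/J$. A correct tester therefore requires
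\[
\frac13-o(1)\le\frac{16\alpha N}J+\sqrt{\frac{2\alpha N}J},
\]
and so $N=\Omega(\log n/\eps)$.
\end{proof}

\appendix
\section{Testing Primitives}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:l2}]
Let $d=\lceil2^{10}/t^2\rceil$. One trial forms two independent copies $A,A'$ of $\hat P-\hat Q$, each from $d$ samples per distribution. The trial \emph{fires} if $\langle A,A'\rangle\ge t^2/4$. Run $2\ell$ trials, where $\ell=2+\lceil\log_2(1/\beta)\rceil$, and reject if at least $\ell$ of them fire.

If $P=Q$, then $A$ has mean zero and covariance $\frac2d(\operatorname{diag}P-PP^{\top})$. Hence
\[
\E\langle A,A'\rangle^2=\frac4{d^2}\|\operatorname{diag}P-PP^\top\|_F^2\le\frac{4\|P\|_2^2}{d^2}.
\]
By Chebyshev's inequality, a trial fires with probability at most $2^{-14}\|P\|_2^2$. The test rejects with probability at most $4^\ell(2^{-14}\|P\|_2^2)^\ell\le\beta\|P\|_2^4$.

Now let $f=P-Q$ have $\|f\|_2\ge t$. Since $\E\|A-f\|_2^2\le2/d$, both $A$ and $A'$ are within $\|f\|_2/4$ of $f$ with probability at least $15/16$. In that case $\langle A,A'\rangle\ge\frac7{16}\|f\|_2^2$, and the trial fires. By Markov's inequality, more than $\ell$ trials fail to fire with probability at most $1/8$.
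\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:head}]
Take $d=Ch/\eps^2$ samples from each distribution, and reject if $\|\hat p-\hat q\|_{(h)}>\eps/8$. We have
\[
\E\|\hat p-p\|_{(h)}\le\sqrt h\,\E\|\hat p-p\|_2\le\sqrt{h/d}.
\]
Changing one sample changes this norm by at most $2/d$. For a large constant $C$, McDiarmid's inequality gives $\|\hat p-p\|_{(h)}\le\eps/20$ with probability at least $1-\delta/4$. The same holds for $q$. When both bounds hold, the triangle inequality shows that the test is correct.
\end{proof}

\end{document}
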